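\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Distributional characterization of intrinsic regular surfaces]{A distributional characterization of intrinsic regular surfaces of low codimension in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le k\le n$, we prove that a continuous map $\phi$ between complementary subgroups of $\HH^n$, with horizontal target of dimension $k$, is uniformly intrinsic differentiable if and only if it solves the Burgers-type system $W^\phi\phi=\omega$ in the distributional sense with $\omega$ continuous. It is locally intrinsic Lipschitz if and only if it does so with $\omega$ locally bounded. These facts were known for $k=1$. For $k\ge2$ the system is not in divergence form, and giving it a distributional meaning was an open problem. We show that its non-conservative terms exist as products of distributions as soon as its conservative part is bounded. The main tool is a nonlinear Korn inequality.
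\end{abstract}
\maketitle

\section{Introduction}

The $\HH$-regular surfaces of Franchi, Serapioni and Serra Cassano \cite{FSSC} play in the Heisenberg group $\HH^n$ the role of $C^1$ submanifolds. In codimension $1\le k\le n$ they are locally non-critical level sets of $\R^k$-valued functions with continuous horizontal derivatives. Such a surface is locally the intrinsic graph of a continuous map
$$\phi:\Omega\subset\R^{q}\times\R\to\R^k,\qquad q:=2n-k,$$
and the maps which arise are exactly the uniformly intrinsic differentiable ones \cite{ASCV,AS,DiD}. One would like to recognize them by means of a differential equation.

Write the points of the open set $\Omega$ as $x=(y,t)$, with $y=(\alpha,\eta,\beta)\in\R^{n-k}\times\R^k\times\R^{n-k}$. With $\partial_j=\partial_{y_j}$, set
\begin{equation}\label{uphi}
u_\phi:=\big(-\tfrac12\beta,\ \phi,\ \tfrac12\alpha\big):\Omega\to\R^q,\qquad W^\phi_j:=\partial_j+(u_\phi)_j\,\partial_t,\quad j=1,\dots,q .
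\end{equation}
For smooth $\phi$ the intrinsic Jacobian matrix is $J^\phi\phi=[W_j^\phi\phi_i]_{i,j}$. Corni proved the following.

\begin{teo}[{\cite[Theorems 1.3 and 1.4]{Corni}}]\label{TC}
For a continuous $\phi:\Omega\to\R^k$, each of the following properties is equivalent to uniform intrinsic differentiability on $\Omega$:
\begin{itemize}
\item $\phi$ is a locally uniform limit of $C^1$ maps whose intrinsic Jacobian matrices converge locally uniformly;
\item for each $j$, $\phi$ is differentiable along all integral curves of $W_j^\phi$, with derivative given by a continuous function on $\Omega$;
\item $\phi$ is everywhere intrinsic differentiable and $J^\phi\phi$ is continuous.
\end{itemize}
\end{teo}

Antonelli, Di Donato, Don and Le Donne \cite{ADDL} obtained versions of this result in all Carnot groups under an additional H\"older assumption, and without that assumption for hypersurfaces in step 2.

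When $k=1$ more is known. The only nonlinear term is $\phi\,\partial_t\phi=\partial_t(\phi^2/2)$, so $W^\phi\phi$ is a distribution for every continuous $\phi$. It is a continuous function exactly when $\phi$ is uniformly intrinsic differentiable \cite{ASCV,BSC}, and it is locally bounded exactly when $\phi$ is locally intrinsic Lipschitz \cite{BCSC}. The first statement was extended to hypersurfaces in all groups of step 2 in \cite{ADD}.

When $k\ge2$ the system contains the terms $\phi_j\partial_t\phi_i$ with $i\ne j$. The H\"older exponent available in $t$ is $1/2$, just outside the range of Young integration. The lack of a distributional formulation is pointed out in the introduction of \cite{Corni}, and it is stated as an open problem in the introduction of \cite{ADD}. See also \cite[Remark 4.3.2]{Koz}, and \cite{MST} for a weak formulation for level curves in $\HH^1$ of maps with H\"older continuous horizontal derivatives.

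We solve this problem in $\HH^n$ for all $1\le k\le n$. We interpret the products by regularizing both factors, a classical way of multiplying distributions \cite{Ob}. A \emph{mollifier} is an even, nonnegative, smooth function $\rho$ on $\R^{q+1}$, with integral one and support in the unit ball. We write $\phi^\e$ for the Euclidean convolution of $\phi$ with $\e^{-q-1}\rho(\cdot/\e)$.

\begin{deff}\label{Dweak}
Let $\phi$ be continuous and let $\omega\in L^1_\loc(\Omega,\R^{k\times q})$. We say that $W^\phi\phi=\omega$ \emph{in the distributional sense} if, for some mollifier and along some sequence $\e\to0$,
$$W_j^{\phi^\e}\phi_i^\e\longrightarrow\omega_{ij}\quad\text{in }\mathcal D'(\Omega),\qquad\text{for all }i,j.$$
\end{deff}

For $k=1$ this is the usual notion. We shall also give a condition in which no limit appears. For a continuous $u:\Omega\to\R^q$, the symmetric part of the system is the matrix of distributions
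\begin{equation}\label{S}
S_{ij}(u):=\tfrac12\big(\partial_ju_i+\partial_iu_j+\partial_t(u_iu_j)\big).
\end{equation}
If $S=S(u)$ is locally bounded, we can also define, for $i<j$, the distributions
\begin{equation}\label{G}
G_{ij}(u):=\partial_i(u_iS_{jj})-2\partial_j(u_iS_{ij})-2\partial_t(u_iu_jS_{ij})+\tfrac12\partial_j^2(u_i^2)+\partial_j\partial_t(u_i^2u_j)+\tfrac12\partial_t^2(u_i^2u_j^2).
\end{equation}
Repeated indices are not summed. The $G_{ij}$ are weak forms of the principal $2\times2$ minors of the intrinsic Jacobian matrix of $u$. Our main result completes Theorem \ref{TC} as follows.

\begin{teo}\label{T1}
Let $1\le k\le n$ and let $\phi:\Omega\to\R^k$ be continuous. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is uniformly intrinsic differentiable on $\Omega$;
\item[(ii)] $W^\phi\phi=\omega$ in the distributional sense for some continuous $\omega$;
\item[(iii)] the distributions $S_{ij}(u_\phi)$ are continuous functions, and so are the $G_{ij}(u_\phi)$.
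\end{itemize}
In this case $\omega=J^\phi\phi$.
\end{teo}

It will be deduced from its Lipschitz counterpart.

\begin{teo}\label{T2}
Let $1\le k\le n$ and let $\phi:\Omega\to\R^k$ be continuous. The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is locally intrinsic Lipschitz on $\Omega$;
\item[(ii)] $W^\phi\phi=\omega$ in the distributional sense for some $\omega\in L^\infty_\loc$;
\item[(iii)] the distributions $S_{ij}(u_\phi)$ belong to $L^\infty_\loc$, and so do the $G_{ij}(u_\phi)$.
\end{itemize}
In this case $\omega=J^\phi\phi$ almost everywhere. If $\omega$ is bounded, every point has a neighbourhood on which the intrinsic Lipschitz constant of $\phi$ is at most $C(n)(1+\|\omega\|_\infty)$.
\end{teo}

The next result shows that the limit in Definition \ref{Dweak} exists automatically once the conservative part of the system is bounded. In particular, the choices of mollifier and sequence are irrelevant in the two theorems above.

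\begin{teo}\label{T3}
Let $\phi:\Omega\to\R^k$ be continuous with $S(u_\phi)\in L^\infty_\loc$. Then $\phi$ is intrinsic differentiable almost everywhere and $J^\phi\phi\in L^2_\loc$. Moreover, for every mollifier, $J^{\phi^\e}\phi^\e\to J^\phi\phi$ weakly in $L^2_\loc$ as $\e\to0$.
\end{teo}

The maps in Theorem \ref{T3} need not be intrinsic Lipschitz. For those which are, differentiability almost everywhere is Vittone's theorem \cite{Vit}. Our blow-up argument follows his strategy, with the explicit formula \eqref{G} in place of Heisenberg currents.

The hardest implication is (ii)$\Rightarrow$(i) in Theorem \ref{T2}. If it fails, suitable rescalings of $u_\phi$ converge uniformly to a nonzero skew-symmetric linear map, while the rescaled data tend to zero. This is not yet a contradiction, because the skew-symmetric part of the system is not weakly continuous (Example \ref{Espiral}). We prove that it does pass to the limit when the symmetric part tends to zero uniformly.

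Sections 2 and 3 contain the definitions and the algebraic properties of the system. In Section 4 we study maps with bounded symmetric part and prove Theorem \ref{T3}. Section 5 contains the Korn inequality, and Section 6 the proofs of Theorems \ref{T1} and \ref{T2}. The examples in Section 7 show the role of the hypotheses.

\section{Some definitions}

We follow the conventions of \cite{Corni}. The group $\HH^n$ is $\R^n\times\R^n\times\R$ with the product
$$(a,b,t)\cdot(a',b',t')=\big(a+a',\ b+b',\ t+t'+\tfrac12(a\cdot b'-a'\cdot b)\big).$$
It is the product of the normal subgroup $\mathbb M=\{a_1=\dots=a_k=0\}\equiv\R^q\times\R$ and of the horizontal subgroup spanned by the first $k$ coordinates, which is identified with $\R^k$. The intrinsic graph of $\phi$ is the image of $\Phi(x)=x\cdot\phi(x)$. The $\mathbb M$-component of $\Phi(x)^{-1}\cdot\Phi(x')$ is $\big(y'-y,\ t'-t-u_\phi(x)\cdot(y'-y)\big)$. Hence the graph distance with base point $x$ is
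\begin{equation}\label{d}
d(x,x'):=\max\{|y'-y|,\ |h(x,x')|^{1/2}\},\qquad h(x,x'):=t'-t-u(x)\cdot(y'-y),
\end{equation}
with $u=u_\phi$.

\begin{deff}\label{Dreg}
A continuous map $\phi$ is \emph{intrinsic Lipschitz} on a set if $|\phi(x')-\phi(x)|\le C\,d(x,x')$ there. It is \emph{intrinsic differentiable} at $x_0$ if, for some matrix $A=:J^\phi\phi(x_0)$,
$$|\phi(x')-\phi(x)-A(y'-y)|=o(d(x,x'))$$
for $x=x_0$ and $x'\to x_0$. It is \emph{uniformly intrinsic differentiable} at $x_0$ if this holds as both $x$ and $x'$ tend to $x_0$.
\end{deff}

It follows from the definition that a map which is uniformly intrinsic differentiable on $\Omega$ is locally intrinsic Lipschitz and has continuous $J^\phi\phi$.

Matrices carry the operator norm, $\Sym A=(A+A^T)/2$, and $|E|$ is the Lebesgue measure of a set $E$. The positive constants $c,C$ may change from line to line.

\section{The system in coordinates}

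From now on $u:\Omega\subset\R^q\times\R\to\R^q$ is an arbitrary continuous map, and $d,h$ are given by \eqref{d}. We put $D^u_j=\partial_j+u_j\partial_t$ and, for smooth $u$,
$$M(u):=[D^u_ju_i]_{i,j},\qquad\text{so that}\qquad S(u)=\Sym M(u).$$
Definitions \ref{Dweak} and \ref{Dreg} apply to $u$, as the case $k=n=q$. The components added to $\phi$ in \eqref{uphi} are linear in $y$, and $(u_\phi)^\e=u_{\phi^\e}$. Thus each property in those definitions holds for $\phi$ if and only if it holds for $u_\phi$, the matrices being completed by constant rows. \emph{It is therefore enough to prove the three theorems for $u$.}

\subsection{Boxes and symmetries}
Let $Q_r=\{|y|<r,\ |t|<r^2\}$ and $Q(x,r)=\{x'\in\R^{q+1}:d(x,x')<r\}$. Both have measure $|Q_1|r^{q+2}$. We have
\begin{equation}\label{hh}
h(x,x'')=h(x,x')+h(x',x'')+(u(x')-u(x))\cdot(y''-y').
\end{equation}
Set $H(x,x')=h(x,x')-\frac12(u(x')-u(x))\cdot(y'-y)$ and, for $\lambda>0$,
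$$\bar d_\lambda(x,x'):=\max\big\{|y'-y|,\ |u(x')-u(x)|/\lambda,\ |H(x,x')/\lambda|^{1/2}\big\},\qquad \bar d:=\bar d_1 .$$
The function $H$ is antisymmetric, and \eqref{hh} gives
$$|H(x,x'')-H(x,x')-H(x',x'')|\le\lambda\,\bar d_\lambda(x,x')\,\bar d_\lambda(x',x'').$$
So $\bar d_\lambda$ is a distance on $\Omega$. Its ball with centre $x$ and radius $r$ lies in $Q^\lambda(x,2r)$, where
$$Q^\lambda(x,r):=\{x':|y'-y|<r,\ |h(x,x')|<\lambda r^2\}.$$
In particular $d\le2\bar d$.

Given $x_0$, $r>0$, $\lambda\ne0$, $p\in\R^q$ and a symmetric matrix $\Sigma$, let
\begin{equation}\label{F}
F(y,t)=\big(y_0+ry,\ t_0+r\,p\cdot y+\tfrac{r^2}2\,y\cdot\Sigma y+\lambda r^2t\big),\qquad \hat u=\frac{u\circ F-p-r\Sigma y}{\lambda r}.
\end{equation}
Then $D_j^{\hat u}(f\circ F)=r(D^u_jf)\circ F$, and therefore
\begin{equation}\label{cov}
M(\hat u)=\lambda^{-1}(M(u)\circ F-\Sigma),\qquad S(\hat u)=\lambda^{-1}(S(u)\circ F-\Sigma).
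\end{equation}
The second formula extends to continuous $u$ by uniform approximation. When $p=u(x_0)$ and $\Sigma=0$ we write $F_{x_0,r,\lambda}$ and $u^{x_0,r,\lambda}$, and we omit $\lambda$ if it equals $1$. Note that $F_{x,r}(Q_\Lambda)=Q(x,\Lambda r)$.

The map $u$ is intrinsic differentiable at $x_0$, with matrix $A$, exactly when $u^{x_0,r}\to Ay$ locally uniformly as $r\to0$. It is uniformly so exactly when $u^{x,r}\to Ay$ locally uniformly as $(x,r)\to(x_0,0)$. The slope of $u$ at scale $r$ is measured by the matrix $B(x,r)$ with columns
$$B(x,r)e_j:=u^{x,r}(e_j,0).$$
It depends continuously on $(x,r)$. If $u$ is smooth, $B(\cdot,r)\to M(u)$ locally uniformly as $r\to0$.

We fix $\zeta\in C_c^\infty(Q_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_3$, and we put $\zeta_{x,r}=\zeta\circ F_{x,r}^{-1}$.

\subsection{The minors}
\begin{prop}\label{Pminor}
If $u$ is smooth, $M=M(u)$ and $S=S(u)$, then
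\begin{equation}\label{minor}
G_{ij}(u)=M_{ii}M_{jj}-M_{ij}M_{ji}=S_{ii}S_{jj}-S_{ij}^2+\tfrac14(M_{ij}-M_{ji})^2 .
\end{equation}
\end{prop}

\begin{proof}
Say $(i,j)=(1,2)$. Put $f=u_1$, $g=u_2$, $\psi=f^2/2$, and let $T_aw=\partial_aw+\partial_t(u_aw)$. The three terms of second order in \eqref{G} add up to $T_2T_2\psi+\partial_t(\psi M_{22})$, and $T_2\psi=fM_{12}+\psi g_t$. The other three add up to $T_1(fM_{22})-2\partial_t(\psi M_{22})-T_2(fM_{12}+fM_{21})$. Hence
$$G_{12}=\big[T_1(fM_{22})-T_2(fM_{21})\big]+\big[T_2(\psi g_t)-\partial_t(\psi M_{22})\big].$$
Since $[D_1^u,D_2^u]=(M_{21}-M_{12})\partial_t$, the first bracket equals
$$M_{11}M_{22}-M_{12}M_{21}-fg_tM_{12}+\psi_tM_{22}.$$
Since $T_2g_t=\partial_tM_{22}$, the second equals $fg_tM_{12}-\psi_tM_{22}$.
\end{proof}

\begin{cor}\label{Cstab}
\begin{itemize}
\item[(a)] Let $v_l\to u$ locally uniformly, with $v_l$ continuous and $S(v_l)$ locally uniformly bounded. Then $S(u)\in L^\infty_\loc$ and $G_{ij}(v_l)\to G_{ij}(u)$ in $\mathcal D'$. If the $v_l$ are smooth, then $M(v_l)$ is bounded in $L^2_\loc$ and the $G_{ij}(u)$ are signed Radon measures.
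\item[(b)] Let $A$ be skew-symmetric with $|A|\le3$, and let $\delta\le1$. If $|u-Ay|\le\delta$ and $|S(u)|\le\delta$ on $Q_4$, then $|\langle G_{ij}(u)-A_{ij}^2,\zeta\rangle|\le C\delta$.
\end{itemize}
\end{cor}

\begin{proof}
In (a), $S(v_l)\to S(u)$ locally weakly$^*$, so every term of \eqref{G} passes to the limit. Testing \eqref{minor} against nonnegative functions gives the $L^2$ bound. Then $G_{ij}(v_l)$ is bounded in $L^1_\loc$, and its limit is a measure. For (b), compare \eqref{G} for $u$ and for $Ay$.
\end{proof}

\section{Approximations}

\subsection{Bounded symmetric part implies H\"older continuity}
For $L>0$, we say that $u$ satisfies $(P_L)$ on a set if, for all $x,x'$ in it,
\begin{equation}\tag{$P_L$}
|(u(x')-u(x))\cdot\xi|\le3L|y'-y|+2\sqrt{L|h(x,x')|}\qquad\text{whenever }|\xi|=1,\ y'-y\in\R\xi .
\end{equation}
The transformation \eqref{F} with $\Sigma=0$ turns $(P_L)$ into $(P_{L/|\lambda|})$. The next lemma applies the scalar theory on each vertical plane. The arguments come from \cite{Daf,BSC,BCSC}.

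\begin{lemma}\label{Ltwo}
Let $|S(u)|\le L$ on $\Omega$, and let $E\subset\Omega$ be a set of Euclidean diameter at most $\varrho$ on which $|u|\le m$. Then $(P_L)$ holds on $E$ provided $\mathrm{dist}(E,\R^{q+1}\setminus\Omega)>\Gamma$. Here $\Gamma=\Gamma(\varrho,m,L)$ is finite and tends to $0$ as $\varrho\to0$.
\end{lemma}

\begin{proof}
Let $x,x'\in E$ and $y'-y=s_0\xi$ with $s_0\ge0$. Put $f(s,\cdot)=\xi\cdot u(y+s\xi,\cdot)$. Mollifying $\xi\cdot S(u)\xi$, restricting to this plane and passing to the limit, we find $|\partial_sf+\partial_t(f^2/2)|\le L$ in distributions.

Let $\gamma$ be a characteristic, that is, $\dot\gamma=f(s,\gamma)$. Integration over the strip $s_1<s<s_2$, $\gamma(s)<t<\gamma(s)+\tau$, justified by mollification, gives
$$\Big[\int_{\gamma(s)}^{\gamma(s)+\tau}f\,dt\Big]_{s_1}^{s_2}+\frac12\int_{s_1}^{s_2}\big(f(s,\gamma+\tau)-f(s,\gamma)\big)^2ds\le L\tau(s_2-s_1).$$
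Dividing by $\tau$ and letting $\tau\to0$, we get $\dot\gamma(s_2)-\dot\gamma(s_1)\le L(s_2-s_1)$. The strip below $\gamma$ gives the corresponding lower bound. So $\dot\gamma$ is $L$-Lipschitz.

Next, let $\Delta$ be the absolute difference of the values of $f$ at two points with the same $s$ and at vertical distance $\tau>0$. We claim that $\Delta\le2\sqrt{L\tau}$. Let $g$ be the gap between characteristics through these points, with the origin and direction of time chosen so that $g(0)=\tau$ and $\dot g(0)=-\Delta$. The function $\dot g$ is $2L$-Lipschitz and vanishes wherever $g$ does. If $\Delta>2\sqrt{L\tau}$, then $\dot g<0$ on $[0,\sqrt{\tau/L}]$, so $g>0$ there. But $g(\sqrt{\tau/L})\le2\tau-\Delta\sqrt{\tau/L}<0$, a contradiction.

Finally, the characteristic with $\gamma(0)=t$ satisfies $|\gamma(s_0)-t'|\le|h(x,x')|+Ls_0^2/2$. Hence
$$|f(s_0,t')-f(0,t)|\le Ls_0+2\sqrt{L|h(x,x')|+L^2s_0^2/2},$$
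which implies $(P_L)$. All the curves used have $L$-Lipschitz velocity and initial speed at most $m+L\varrho$. They are followed for a time at most $\varrho+\sqrt{(1+m)\varrho/L}$. So they exist and stay in $\Omega$ for a suitable $\Gamma$ as in the statement.
\end{proof}

\begin{lemma}\label{Lflat}
Let $\Lambda\ge2$, let $(P_L)$ hold on $Q(x,\Lambda r)\subset\Omega$, and put $B=B(x,r)$. Then
$$|B+B^T|+\sup_{Q_\Lambda}|u^{x,r}-By|\le C(q,\Lambda)\big(L+\sqrt{L(1+|B|)}\big).$$
\end{lemma}

\begin{proof}
Put $v=u^{x,r}$ and $\delta=L+\sqrt{L(1+|B|)}$. Apply $(P_L)$ to $v$ with base points $0$ and $(e_j,0)$. For $(y,t)\in Q_\Lambda$ we get
$$v(y,t)\cdot y=O(\delta),\qquad (v(y,t)-Be_j)\cdot(y-e_j)=O(\delta).$$
The first relation at $(e_j,0)$ gives $B_{jj}=O(\delta)$. Subtracting the two relations, we obtain $v=-B^Ty+O(\delta)$. At the points $(e_i,0)$ this reads $B=-B^T+O(\delta)$.
\end{proof}

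In particular, let $\lambda\ge\max\{1,L\}$ and let $(P_L)$ hold on $Q(x,2r_1)$. Choosing $r=d(x,x')$ in the lemma, we see that
\begin{equation}\label{lip}
\sup_{r\le r_1}|B(x,r)|\le\lambda\quad\Longrightarrow\quad|u(x')-u(x)|\le C(q)\lambda\,d(x,x')\ \text{ for }x'\in Q(x,r_1).
\end{equation}

\begin{cor}\label{Cliou}
If $u$ is continuous on $\R^{q+1}$, $u(0)=0$ and $S(u)$ is a constant matrix $\Sigma$, then $u=Ay$ for some matrix $A$.
\end{cor}

\begin{proof}
By \eqref{F} and \eqref{cov} we may assume $\Sigma=0$. Then $(P_L)$ holds everywhere for every $L>0$, and Lemma \ref{Lflat} gives $u=B(0,1)y$.
\end{proof}

\begin{prop}\label{Phold}
Let $|u|\le m$ and $|S(u)|\le L$ on $\Omega$, and let $K\subset\Omega$ be compact. Then
$$|u(x')-u(x)|\le C|x'-x|^{1/2}\qquad\text{on }K,$$
where $C$ depends only on $q,m,L$ and $\mathrm{dist}(K,\R^{q+1}\setminus\Omega)$. Moreover $S(u^\e)$ is locally uniformly bounded as $\e\to0$.
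\end{prop}

\begin{proof}
Choose $r_1$ so that $(P_L)$ holds on $Q(x,2r_1)$ for all $x\in K$. Lemma \ref{Lflat}, evaluated at the points $(e_j/2,0)$, gives
$$|B(x,r/2)-B(x,r)|\le C\sqrt{1+|B(x,r)|}\qquad(r\le r_1).$$
Hence $|B(x,2^{-l}r_1)|\le C(1+l)^2$.

For $x'$ near $x$ let $x''=(y',t+u(x)\cdot(y'-y))$. If $y'\ne y$, take $r=2^{-l}r_1$ with $r/2<|y'-y|\le r$. Lemma \ref{Lflat} gives $|u(x'')-u(x)|\le C(1+l)^2r\le C|y'-y|^{1/2}$. On the other hand, $(P_L)$ gives $|u(x')-u(x'')|\le2\sqrt{L|h(x,x')|}\le C|x'-x|^{1/2}$. This proves the first claim.

For the second, write
$$S(u^\e)=S(u)^\e+\tfrac12\partial_t\big(u^\e\otimes u^\e-(u\otimes u)^\e\big).$$
The last term is unchanged if a constant is subtracted from $u$. So at $x$ it is bounded by $C\e^{-1}\sup_{|x'-x|\le\e}|u(x')-u(x)|^2$, which is locally bounded.
\end{proof}

Consequently, if $S(u)\in L^\infty_\loc$, Corollary \ref{Cstab}(a) applies to $u^\e$. Thus $M(u^\e)$ is bounded in $L^2_\loc$, and
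$$\mu:=\sum_{i<j}|G_{ij}(u)|$$
is a Radon measure. The same approximation shows that, under \eqref{F} with $\Sigma=0$, we have $G_{ij}(\hat u)=\lambda^{-2}G_{ij}(u)\circ F$ as distributions.

\subsection{Bounded symmetric part implies convergence of the mollified system}

\begin{lemma}\label{Lmass}
There is $C_0=C_0(q)$ with the following property. Let $|S(u)|\le L$ on $\Omega$, let $K$ be compact and let $K'\subset\Omega$ be a compact neighbourhood of $K$. There is $r_1>0$ such that, if $x\in K$, $r\le r_1$ and $\lambda:=|B(x,r)|\ge C_0L$, then the box $Q=Q^\lambda(x,4r)$ satisfies
$$Q\subset K'\cap\{\bar d_\lambda(x,\cdot)<6r\},\qquad \lambda^2|Q|\le C_0\,\mu(Q).$$
\end{lemma}

\begin{proof}
For small $r$ we have $\lambda r\le C\sup_{K'}|u|$, so $Q$ has Euclidean diameter $O(r)$. Thus, if $r_1$ is small, $Q\subset K'$ and $(P_L)$ holds on $Q$. On $Q_4$ the map $\hat u=u^{x,r,\lambda}$ satisfies $(P_{1/C_0})$ and $|S(\hat u)|\le1/C_0$, and its slope at the origin at scale $1$ has norm $1$. By Lemma \ref{Lflat} there is a skew-symmetric $A$ with
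$$\big||A|-1\big|+\sup_{Q_4}|\hat u-Ay|\le CC_0^{-1/2}.$$
For $C_0$ large we get $|\hat u|\le5$ on $Q_4$, which gives the inclusion. Corollary \ref{Cstab}(b) gives $\sum_{i<j}\langle G_{ij}(\hat u),\zeta\rangle\ge c(q)$, and scaling back proves the inequality.
\end{proof}

\begin{lemma}\label{Lblow}
Let $S(u)\in L^\infty_\loc$ and let $(x,r)\to(x_0,0)$, either freely or under the constraint $x=x_0$. Suppose that $u^{x,r}$ stays locally bounded, and that $S(u^{x,r})$ and $G_{ij}(u^{x,r})$ converge in $\mathcal D'$ to constants $\Sigma$ and $g_{ij}$. Then $u^{x,r}\to Ay$ locally uniformly, where
\begin{equation}\label{finite}
\Sym A=\Sigma,\qquad A_{ii}A_{jj}-A_{ij}A_{ji}=g_{ij}\quad(i<j).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{Phold}, every sequence of these maps has a locally uniformly convergent subsequence. By Corollaries \ref{Cliou} and \ref{Cstab}(a), the limit is $Ay$ with $A$ solving \eqref{finite}, and $B(x,r)\to A$ along the subsequence. The system \eqref{finite} has finitely many solutions, since it determines $\Sym A$ and all the numbers $|A_{ij}-A_{ji}|$. The set of cluster values of the continuous function $B$ is a decreasing intersection of compact connected sets, so it is connected. Hence it is a single point.
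\end{proof}

Call a compact set $E\subset\Omega$ \emph{regular} if there are $\lambda,r_1>0$ such that, for all $a\in E$,
$$Q(a,r_1)\subset\Omega\qquad\text{and}\qquad|u-u(a)|\le\lambda\,d(a,\cdot)\ \text{ on }Q(a,r_1).$$
For $a\in E$ and small $r$ we then have
\begin{equation}\label{balls}
Q\big(a,r/(1+\lambda)\big)\subset\{\bar d(a,\cdot)<r\}\subset Q(a,2r).
\end{equation}

\begin{lemma}\label{Lpart}
Let $E$ be regular. For every small $r$ there are at most $Cr^{-q-2}$ points $a_\nu\in E$ and nonnegative functions $\chi_\nu\in C_c^\infty(Q(a_\nu,4r))$ such that
$$\sum_\nu\chi_\nu\le1,\qquad\sum_\nu\chi_\nu=1\ \text{on }E,\qquad|\partial_t\chi_\nu|\le Cr^{-2},\qquad|D_j^u\chi_\nu|\le Cr^{-1}.$$
Each point lies in at most $C$ of the boxes $Q(a_\nu,4r)$. The constant $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $\{a_\nu\}$ be a maximal $r$-separated subset of $(E,\bar d)$. The boxes $Q(a_\nu,2r)$ cover $E$. The bounds on their number and on the overlap follow from \eqref{balls} by comparing volumes. The functions $\zeta_\nu=\zeta_{a_\nu,r}$ satisfy the derivative bounds, because $|u-u(a_\nu)|\le4\lambda r$ on their supports. Take $\chi_\nu=\zeta_\nu\prod_{\nu'<\nu}(1-\zeta_{\nu'})$.
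\end{proof}

The following statement contains Theorem \ref{T3}.

\begin{teo}\label{Texist}
Let $S(u)\in L^\infty_\loc$. Then $u$ is intrinsic differentiable almost everywhere, and $M(u^\e)\to J^uu$ weakly in $L^2_\loc$ for every mollifier. Almost everywhere, the principal $2\times2$ minors of $J^uu$ are the densities of the absolutely continuous parts of the $G_{ij}(u)$.
\end{teo}

\begin{proof}
The statement is local, so assume $|S(u)|\le L$.

\emph{Step 1: regular sets cover almost all of $\Omega$.} Take $K,K',r_1$ as in Lemma \ref{Lmass}, with $(P_L)$ valid on $Q(x,2r_1)$ for $x\in K$. For $\lambda>\max\{1,L,C_0L,\max_K|B(\cdot,r_1)|\}$, let
$$K_\lambda=\{x\in K:\ |B(x,r)|\le\lambda\text{ for all }r\le r_1\}.$$
This set is regular by \eqref{lip}. For each $x\in K\setminus K_\lambda$ there is $r_x\le r_1$ with $|B(x,r_x)|=\lambda$. Apply the $5r$-covering lemma to the $\bar d_\lambda$-balls of radius $6r_x$. We get disjoint boxes $Q^\lambda(x,4r_x)$ whose enlargements $Q^\lambda(x,60r_x)$ cover $K\setminus K_\lambda$. By Lemma \ref{Lmass}, $|K\setminus K_\lambda|\le C\lambda^{-2}\mu(K')$.

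\emph{Step 2: differentiability.} Let $E$ be regular. By \eqref{balls} and the covering lemma, the maximal operator over small boxes centred on $E$ is of weak type $(1,1)$, also on measures. So the usual proof of Lebesgue's differentiation theorem applies. Namely, if $\sigma$ is a signed Radon measure whose absolutely continuous part has density $f$, then
$$|\sigma-f(a)\,dx|(Q(a,r))=o(r^{q+2})\qquad\text{for almost every }a\in E.$$
Use this for the $S_{ij}(u)$ and the $G_{ij}(u)$. At almost every $a\in E$ the hypotheses of Lemma \ref{Lblow} hold with $x=x_0=a$. This gives differentiability and the statement about minors.

\emph{Step 3: the weak limit.} Let $\omega$ be a weak $L^2_\loc$ limit of $M(u^\e)$ along a sequence, and write $A=J^uu$. Consider regular sets $E$ on which $A$ is continuous and $u^{a,r}\to A(a)y$ on $Q_1$ uniformly in $a\in E$. By the theorems of Lusin and Egorov, countably many of them cover almost all of $\Omega$. Their compact subsets are of the same kind. So it suffices to show $\int_E\omega=\int_EA$ for each of them.

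Use Lemma \ref{Lpart} with $r=\sqrt\e$. Fix $a=a_\nu$ and put $w=u-u(a)-A(a)(y-y_a)$. The Euclidean $\e$-neighbourhood of $Q(a,4r)$ lies in $Q(a,Cr)$, where $w=o(r)$ uniformly in $\nu$. Therefore, on $Q(a,4r)$,
$$w^\e=o(r),\qquad\partial_tw^\e=o(1/r),\qquad u^\e-u(a)=O(r).$$
Now
$$M(u^\e)e_j-A(a)e_j=(\partial_j+u_j(a)\partial_t)w^\e+(u_j^\e-u_j(a))\partial_tw^\e ,$$
and $(\partial_j+u_j(a)\partial_t)\chi_\nu=O(1/r)$. Integrating the first term by parts, we find
$$\int\chi_\nu\big(M(u^\e)-A(a_\nu)\big)=o(r^{q+2}).$$
Sum over $\nu$. Since $\sum\chi_\nu\to1_E$ and $\sum\chi_\nu A(a_\nu)\to1_EA$ boundedly and pointwise, we obtain $\int_E\omega=\int_EA$.
\end{proof}

\section{A nonlinear Korn inequality}

The aim of this section is the following result. It assumes no bound on the full matrices $M(v_l)$.

\begin{teo}\label{Tkorn}
Let $v_l$ be smooth $\R^q$-valued maps whose domains eventually contain each compact subset of $\R^{q+1}$. Suppose that $v_l\to Ay$ and $S(v_l)\to0$ locally uniformly, where $A$ is skew-symmetric. Then $M(v_l)\to A$ in $L^1_\loc$.
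\end{teo}

We first treat, for $q=2$, maps whose matrix is everywhere close to
$$\Theta:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
We then reduce to this case by a Lipschitz truncation, as is done for the Euclidean rigidity estimate in \cite{FJM}. The truncation uses a stopping time in the manner of \cite{DS}.

\subsection{Maps close to a skew-symmetric linear map}
Here $q=2$ and $\|\cdot\|$ is the $L^2$ norm. Let $\hat f(y,\theta)$ be the unitary Fourier transform of $f$ in $t$, and put
$$[f]^2:=\iint|\theta|\,|\hat f(y,\theta)|^2\,dy\,d\theta .$$
We begin with a linear inequality. Korn inequalities for related operators on Heisenberg groups appear in \cite{IV}.

\begin{lemma}\label{Llin}
Let $\ell(y)=p+b\,\Theta y$ and $X_j=\partial_j+\ell_j\partial_t$. For $f\in C_c^\infty(\R^3,\R^2)$, put $Xf=[X_jf_i]_{i,j}$. Then $|b|\,[f]^2\le C\|\Sym Xf\|^2$, with $C$ absolute.
\end{lemma}

\begin{proof}
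Fix $\theta$ and work in $L^2(\R^2)$, where the $X_j$ become skew-symmetric operators with $[X_1,X_2]=-2ib\theta$. For $Z_\pm=X_1\pm iX_2$, integration by parts gives
\begin{equation}\label{ZZ}
\|Z_-g\|^2=\|Z_+g\|^2+4b\theta\|g\|^2 .
\end{equation}
Let $g_\pm=\hat f_1\pm i\hat f_2$ and $\sigma=\|\Sym X\hat f\|$. The functions
$$Z_\pm g_\pm=X_1\hat f_1-X_2\hat f_2\pm i(X_1\hat f_2+X_2\hat f_1),\qquad Z_-g_++Z_+g_-=2(X_1\hat f_1+X_2\hat f_2)$$
have norm at most $C\sigma$. Suppose $b\theta>0$. Then \eqref{ZZ} for $g_-$ gives $\|Z_+g_-\|^2+4b\theta\|g_-\|^2\le C\sigma^2$. Hence $\|Z_-g_+\|\le C\sigma$, and \eqref{ZZ} for $g_+$ gives $b\theta\|g_+\|^2\le C\sigma^2$. If $b\theta<0$, exchange the two signs. Now integrate in $\theta$.
\end{proof}

For a map $v$ with values in $\R^2$, with boxes and slopes computed from $v$, we write
$$b(x,r):=B_{12}(x,r),\qquad\ell_{x,r}(y'):=v(x)+b(x,r)\,\Theta(y'-y).$$

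\begin{prop}\label{Pkorn}
There are absolute constants $\delta_0,C>0$ with the following property. Let $v\in C^\infty(\R^3,\R^2)$ be such that $v-\Theta y$ has compact support, $|M(v)-\Theta|\le1/2$ and $|S(v)|\le\delta_0$. Then
$$\|M(v)-\Theta\|\le C\|S(v)\|.$$
\end{prop}

\begin{proof}
Write $M=M(v)$, $S=S(v)$, $w=v-\Theta y$ and $\delta=\sqrt{\delta_0}$. By Lemma \ref{Ltwo}, $(P_{\delta^2})$ holds on $\R^3$.

\emph{Step 1: $v$ is flat at all scales.} Fix $x$. For small $r$ we have $|B(x,r)|\le2$. Whenever this inequality holds, Lemma \ref{Lflat} gives
\begin{equation}\label{flat}
|B(x,r)-b(x,r)\Theta|\le C\delta,\qquad|v-\ell_{x,r}|\le C\delta r\quad\text{on }Q(x,5r).
\end{equation}
Since $1/4\le\det M\le9/4$, Corollary \ref{Cstab}(b) then yields $1/4-C\delta\le b(x,r)^2\le9/4+C\delta$. For $\delta$ small it follows that $|B(x,r)|\le7/4$ and $|b(x,r)|\ge1/3$. By continuity in $r$, these bounds and \eqref{flat} hold for all $r>0$. In particular $|v-v(x)|\le3r$ on $Q(x,r)$, so by \eqref{hh}
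\begin{equation}\label{symm}
x'\in Q(x,r)\quad\Longrightarrow\quad x\in Q(x',2r).
\end{equation}

\emph{Step 2: $[w]\le C\|S\|$.} Fix a nonzero real $\kappa\in C_c^\infty(-1,1)$ with $\int\kappa=0$, and set
$$\Delta_\e f=f(y,t+\e)-f(y,t),\qquad K_\e f=\int f(y,t-\e s)\kappa(s)\,ds,\qquad m_\e=\int_{-1}^1|\Delta_{\e s}v|\,ds .$$
Note that $\Delta_\e v=\Delta_\e w$, $K_\e v=K_\e w$ and $|K_\e v|\le Cm_\e$. Plancherel's theorem gives $\|\Delta_\e f\|^2\le2\e[f]^2$, and also
\begin{equation}\label{LP}
\int_0^\infty\!\|\Delta_\e K_\e v\|^2\frac{d\e}{\e^2}=c[w]^2,\qquad\int_0^\infty\!\|m_\e\|^2\frac{d\e}{\e^2}\le C[w]^2,\qquad\int_0^\infty\!\|K_\e S\|^2\frac{d\e}{\e}\le C\|S\|^2 .
\end{equation}

Fix $\e>0$ and $a\in\R^3$. Let $r=\sqrt{\e/\delta}$, and let $X_j$ be the fields associated with $\ell=\ell_{a,r}$. They commute with $K_\e$, because $\ell$ does not depend on $t$. Therefore
$$\Sym X(K_\e v)=K_\e S-\tfrac12\partial_tK_\e\big((v-\ell)\otimes(v-\ell)\big).$$
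For any $f$ we have $\partial_tK_\e f=\e^{-1}\int\Delta_{-\e s}f\,\kappa'(s)\,ds$. So, by \eqref{flat}, the last term is at most $C\delta r\e^{-1}m_\e$ on $Q(a,4r)$. Moreover $|X_j\zeta_{a,r}|\le C/r$, and $\delta r/\e=1/r=\sqrt{\delta/\e}$. Hence $f=\zeta_{a,r}K_\e v$ satisfies
$$|\Sym Xf|\le C\big(|K_\e S|+\sqrt{\delta/\e}\;m_\e\big)1_{Q(a,4r)} .$$
On $Q(a,2r)$ we have $\Delta_\e f=\Delta_\e K_\e v$. By Lemma \ref{Llin},
$$\frac1\e\int_{Q(a,2r)}|\Delta_\e K_\e v|^2\le2[f]^2\le C\int_{Q(a,4r)}\Big(|K_\e S|^2+\frac\delta\e\, m_\e^2\Big).$$

We integrate this in $a$. By \eqref{symm}, the set $\{a:x\in Q(a,2r)\}$ contains $Q(x,r)$, and the set $\{a:x\in Q(a,4r)\}$ is contained in $Q(x,8r)$. Thus
$$\e^{-1}\|\Delta_\e K_\e v\|^2\le C\|K_\e S\|^2+C\delta\,\e^{-1}\|m_\e\|^2 .$$
Integrating against $d\e/\e$ and using \eqref{LP}, we get $[w]^2\le C\|S\|^2+C\delta[w]^2$. Since $[w]<\infty$, the claim follows for $\delta$ small.

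\emph{Step 3: conclusion.} Write $M=S+\psi\Theta$, so that $\det M=\det S+\psi^2$. By Proposition \ref{Pminor}, $\det M-1=G_{12}(v)-G_{12}(\Theta y)$ is a sum of derivatives of compactly supported functions. So $\int(\psi^2-1)=-\int\det S$. Since $\Theta y$ does not depend on $t$,
$$\Big|\int(\psi-1)\Big|=\frac12\Big|\int(w_2\partial_tw_1-w_1\partial_tw_2)\Big|\le[w]^2 .$$
Therefore $\int(\psi-1)^2=\int(\psi^2-1)-2\int(\psi-1)\le C\|S\|^2$.
\end{proof}

\subsection{Truncation}

\begin{prop}\label{Ptrunc}
Under the assumptions of Theorem \ref{Tkorn} with $q=2$ and $A=\Theta$, we have $M(v_l)\to\Theta$ locally in measure.
\end{prop}

\begin{proof}
Fix a nonempty compact set $K$ and $0<\tau\le1/4$. Let $\delta>0$ be small in terms of $\tau$. For $l$ large, all the boxes $Q(x,300)$ of $v_l$ with $x\in K$ lie in a bounded open set $U$ depending only on $K$. By Lemma \ref{Ltwo}, for $l$ large $v=v_l$ satisfies $(P_{\delta^2})$ on $U$. After modifying $v$ outside $U$, we may also assume that it is continuous on $\R^3$, with $|v-\Theta y|\le\delta$ everywhere. We show that
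\begin{equation}\label{goal}
E:=\{x\in K:|M(v)(x)-\Theta|>2\tau\}\qquad\text{satisfies}\qquad|E|\le C\tau^{-2}\delta^2|U| .
\end{equation}
This suffices, since $\delta$ is arbitrarily small. All constants $c,C$ below are absolute. Boxes, slopes and distances are those of $v$.

\emph{Step 1: stopping time.} Choose $r_0\in(0,1)$ with $|B(\cdot,r_0)-M(v)|\le\tau$ on $K$. We have $|B(\cdot,1)-\Theta|\le C\delta<\tau$. For $x\in K$ let $\sigma(x)$ be the least $\sigma\in[r_0,1]$ such that
$$|B(x,r)-\Theta|\le\tau\qquad\text{for all }r\in[\sigma,1].$$
If $x\in E$, then $r_0<\sigma(x)<1$ and $|B(x,\sigma(x))-\Theta|=\tau$. For $x\in\R^3$ set
$$R(x):=\min\Big\{1,\ \inf_{x'\in K}\big(\sigma(x')+\tfrac1{100}\bar d(x',x)\big)\Big\}.$$
This function is $\frac1{100}$-Lipschitz for $\bar d$. It satisfies $R\ge r_0$ everywhere and $R\le\sigma$ on $K$.

For $r=1$ we replace $\ell_{x,r}$ by $\Theta y$ and $b(x,r)$ by $1$. We claim that, for all $x$ and all $r\in[R(x),1]$,
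\begin{equation}\label{good}
|b(x,r)-1|\le\tfrac13,\qquad|v-\ell_{x,r}|\le C\delta r\quad\text{on }Q(x,4r).
\end{equation}
This is clear for $r=1$. If $r<1$, there is $x'\in K$ with $\sigma(x')\le r':=\min\{1,2r\}$ and $\bar d(x',x)\le200r$. By \eqref{hh},
\begin{equation}\label{inU}
Q(x,4r)\subset Q(x',300r')\subset U .
\end{equation}
By Lemma \ref{Lflat}, $|v-\ell_{x',r'}|\le C\delta r$ on this box. It follows that $|b(x,r)-b(x',r')|\le C\delta$, and that $|\ell_{x,r}-\ell_{x',r'}|\le C\delta r$ on $Q(x,4r)$. Since $|b(x',r')-1|\le1/4$, this proves \eqref{good}.

For the same $x$ and $r$, \eqref{good} gives $|v-v(x)|\le6r$ on $Q(x,4r)$ and $|v-v(x)|\le2r$ on $Q(x,r)$. Hence
\begin{equation}\label{near}
\bar d(x,\cdot)\le6r\ \text{ on }Q(x,4r),\qquad d(\cdot,x)<2r\ \text{ on }Q(x,r).
\end{equation}

\emph{Step 2: the truncated map.} Abbreviate $\zeta_a=\zeta_{a,R(a)}$, $\ell_a=\ell_{a,R(a)}$ and $b_a=b(a,R(a))$. Define
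$$N(x):=\int_{\R^3}\zeta_a(x)\,da,\qquad\tilde v(x):=\frac1{N(x)}\int_{\R^3}\zeta_a(x)\,\ell_a(y)\,da .$$
From \eqref{near} and the Lipschitz bound on $R$ we obtain two facts.
\begin{itemize}
\item If $a\in Q(x,R(x))$, then $d(a,x)<2R(x)<3R(a)$, so $\zeta_a(x)=1$. Thus $N(x)\ge cR(x)^4$.
\item If $x\in Q(a,4R(a))$, then $|R(x)-R(a)|\le\frac6{100}R(a)$ and $a\in Q(x,13R(x))$.
\end{itemize}
So $\tilde v$ is smooth and, by \eqref{good},
\begin{equation}\label{close}
|\tilde v-v|\le C\delta R .
\end{equation}
By \eqref{inU}, $\tilde v=\Theta y$ outside $U$. On the support of $\zeta_a$ we have $|\ell_a-\tilde v|\le C\delta R$ and $|\tilde v-v(a)|\le CR$. The latter bound implies $|D_j^{\tilde v}\zeta_a|\le C/R$. Differentiation gives
$$D_j^{\tilde v}\tilde v=\frac1N\int\zeta_a\,b_a\Theta e_j\,da+\frac1N\int(\ell_a-\tilde v)\,D_j^{\tilde v}\zeta_a\,da .$$
Consequently $M(\tilde v)=\tilde b\,\Theta+O(\delta)$, for a function $\tilde b$ with $|\tilde b-1|\le1/3$. Proposition \ref{Pkorn} applies to $\tilde v$ and yields
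\begin{equation}\label{L2}
\int_{\R^3}|M(\tilde v)-\Theta|^2\le C\delta^2|U| .
\end{equation}

\emph{Step 3: the exceptional set.} Let $x\in E$, $r=\sigma(x)$ and $b=b(x,r)$. By Lemma \ref{Lflat}, $|b-1|\ge\tau-C\delta$. On $Q(x,4r)$ we have $R\le2r$, so $|\tilde v-\ell_{x,r}|\le C\delta r$ there, by \eqref{good} and \eqref{close}. Apply Corollary \ref{Cstab}(b) to $(\tilde v\circ F_{x,r}-v(x))/r$. This gives
$$\Big|\int\zeta_{x,r}\big(\det M(\tilde v)-b^2\big)\Big|\le C\delta r^4 .$$
Now $|b^2-1|\ge\tau/2$ and $|\det M(\tilde v)-1|\le C|M(\tilde v)-\Theta|$. By the Cauchy--Schwarz inequality,
$$\int_{Q(x,4r)}|M(\tilde v)-\Theta|^2\ge c\,\tau^2r^4 .$$
Apply the covering lemma to the $\bar d$-balls of radius $7\sigma(x)$, $x\in E$. By \eqref{near}, we obtain disjoint boxes $Q(x,4\sigma(x))$ whose enlargements $Q(x,70\sigma(x))$ cover $E$. Summing over them and using \eqref{L2} proves \eqref{goal}.
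\end{proof}

\begin{proof}[Proof of Theorem \ref{Tkorn}]
By Corollary \ref{Cstab}(a), $M(v_l)$ is bounded in $L^2_\loc$. So it suffices to prove that $M_{ij}(v_l)\to A_{ij}$ locally in measure for $i<j$. If $A_{ij}=0$, then $G_{ij}(v_l)\to0$ in $\mathcal D'$, and \eqref{minor} gives $M_{ij}(v_l)\to0$ in $L^2_\loc$.

If $A_{ij}\ne0$, freeze all variables except $(y_i,y_j,t)$ and keep the components $i,j$ of $v_l$. The matrix $M$ of the resulting map is the corresponding $2\times2$ block of $M(v_l)$. These maps converge locally uniformly to $p+A_{ij}\Theta(y_i,y_j)$ for some $p\in\R^2$. After the transformation \eqref{F} with this $p$ and with $x_0=0$, $r=1$, $\Sigma=0$, $\lambda=A_{ij}$, Proposition \ref{Ptrunc} applies. Thus we have local convergence in measure on every slice. Fubini's theorem and dominated convergence conclude the proof.
\end{proof}

\section{Equivalences}

As explained in Section 3, we work with $u$ in place of $\phi$, and $\omega$ is a $q\times q$ matrix.

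\begin{proof}[Proof of Theorem \ref{T2}]
(i)$\Rightarrow$(iii). Every compact set $E\subset\Omega$ is regular. With the notation of Lemma \ref{Lpart}, put $v_r=\sum_\nu\chi_\nu\,u(a_\nu)$. In the interior of $E$ we have $|v_r-u|\le Cr$, and hence $|D_j^{v_r}\chi_\nu|\le C/r$. Therefore
$$M(v_r)e_j=\sum_\nu(u(a_\nu)-u)\,D_j^{v_r}\chi_\nu$$
is bounded there, independently of $r$. By Proposition \ref{Pminor} and Corollary \ref{Cstab}(a), $S(u)$ and the $G_{ij}(u)$ are bounded in the interior of $E$.

(iii)$\Rightarrow$(ii). By Theorem \ref{Texist}, the system holds with $\omega=J^uu$. The symmetric part and the principal $2\times2$ minors of this matrix are locally bounded. Hence the matrix itself is locally bounded.

(ii)$\Rightarrow$(i). Since $\Sym M(u^\e)=S(u^\e)\to S(u)$ in $\mathcal D'$, we have $S(u)=\Sym\omega\in L^\infty_\loc$. Fix $x_0\in\Omega$. By Lemma \ref{Ltwo} and Proposition \ref{Phold}, there is a ball $V\Subset\Omega$ about $x_0$ on which $|\omega|\le L$, property $(P_L)$ holds, and $|S(u^\e)|\le C$ for small $\e$. By \eqref{lip}, it is enough to show that $B(x,r)$ stays bounded as $(x,r)\to(x_0,0)$.

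Suppose instead that $\lambda_l:=|B(x_l,r_l)|\to\infty$, with $x_l\to x_0$ and $r_l\to0$. Since $\lambda_lr_l$ is bounded, $\lambda_lr_l^2\to0$. So $F_l:=F_{x_l,r_l,\lambda_l}$ eventually maps each compact set into $V$. The maps $u_l:=u^{x_l,r_l,\lambda_l}$ satisfy $(P_{L/\lambda_l})$ on $F_l^{-1}(V)$, and their slopes at the origin at scale $1$ have norm $1$. By Lemma \ref{Lflat}, a subsequence converges locally uniformly to $Ay$, with $A$ skew-symmetric and $|A|=1$.

Let $v_l=(u^{\e_l}\circ F_l-u(x_l))/(\lambda_lr_l)$. By (ii) and \eqref{cov}, we can take $\e_l$ in the sequence of Definition \ref{Dweak} so small that
$$\sup_{F_l^{-1}(V)}|v_l-u_l|\le\frac1l,\qquad\Big|\int\zeta\big(M(v_l)-\lambda_l^{-1}\omega\circ F_l\big)\Big|\le\frac1l .$$
Then $\int\zeta M(v_l)\to0$. On the other hand, $v_l\to Ay$ locally uniformly and $|S(v_l)|\le C/\lambda_l$. Theorem \ref{Tkorn} gives $\int\zeta M(v_l)\to A\int\zeta\ne0$, a contradiction.

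It remains to prove the last assertions. Theorem \ref{Texist} gives $\omega=J^uu$ almost everywhere. By (iii) the $G_{ij}(u)$ have no singular part, so the same theorem gives
\begin{equation}\label{ident}
S(u)=\Sym\omega,\qquad G_{ij}(u)=\omega_{ii}\omega_{jj}-\omega_{ij}\omega_{ji}.
\end{equation}
If $L:=1+\|\omega\|_\infty$ is finite, then $\mu\le C(q)L^2\,dx$. Lemma \ref{Lmass} gives $|B(x,r)|\le C(q)L$ for $x$ near $x_0$ and $r$ small. The bound on the Lipschitz constant follows from \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Each of the three conditions implies the corresponding one in Theorem \ref{T2}. So in every case $u$ is locally intrinsic Lipschitz, it solves the system with $\omega=J^uu$ almost everywhere, and \eqref{ident} holds.

(i)$\Rightarrow$(ii) holds because $J^uu$ is continuous, and (ii)$\Rightarrow$(iii) follows from \eqref{ident}.

(iii)$\Rightarrow$(i). Let $(x,r)\to(x_0,0)$. The maps $u^{x,r}$ stay locally bounded, by the Lipschitz property. The functions $S(u)\circ F_{x,r}$ and $G_{ij}(u)\circ F_{x,r}$ converge locally uniformly to constants. By Lemma \ref{Lblow}, $u^{x,r}\to Ay$ locally uniformly for some matrix $A$. This is uniform intrinsic differentiability at $x_0$.
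\end{proof}

\section{Examples}

\begin{ex}
\emph{The symmetric part alone does not suffice when $k\ge2$.} Near the origin let
$$\phi=(\eta_2,-\eta_1,0,\dots,0)\,\log\log\frac1{|(\eta_1,\eta_2)|},$$
extended by $0$ where $\eta_1=\eta_2=0$. This map does not depend on $t$, so $S(u_\phi)$ is a Euclidean symmetrized gradient, and it is continuous. The skew-symmetric part is unbounded, and $\phi$ is not intrinsic Lipschitz near the origin.
\end{ex}

\begin{ex}\label{Espiral}
\emph{Mollification cannot be replaced by arbitrary smooth approximation.} Let $k=n=2$ and $\phi_l=l^{-1}(\cos l^2t,\sin l^2t)$. Then $\phi_l\to0$ uniformly, and the matrices $J^{\phi_l}\phi_l$ are uniformly bounded. However, they converge weakly$^*$ to $-\Theta/2\ne0$. So, unlike the case $k=1$, the operator $\phi\mapsto W^\phi\phi$ has no extension that is continuous from $C^0$ to $\mathcal D'$.
\end{ex}

\begin{ex}
\emph{The continuity of $\phi$ cannot be dropped in general.} For $k=n$, the shock $\phi=(\mathrm{sgn}\,t,0,\dots,0)$ satisfies $J^{\phi^\e}\phi^\e\to0$ in $\mathcal D'$.
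\end{ex}

\begin{ex}
\emph{Unlike the result of \cite{ADD} for hypersurfaces, Theorem \ref{T1} does not extend to all groups of step 2.} In $\HH^1\times\R$, take as target the plane spanned by the first horizontal direction of $\HH^1$ and by the factor $\R$. The system for $\phi=(\phi_1,\phi_2)$ is $(\partial_y+\phi_1\partial_t)\phi=\omega$. The continuous map $\phi=(0,|t|^{1/4})$ and all its mollifications solve it with $\omega=0$. Yet $\phi$ is not intrinsic Lipschitz near the origin.
\end{ex}

\end{document}
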